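\documentclass[12pt]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.04in]{geometry}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Eq}{Eq}

\newcommand{\Eqf}{\Eq_{\mathrm{fin}}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\pref}{\mathbin{\sqcup}}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\rrest}{\mathbin{\vartriangleleft}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\sX}{\mathfrak X}
\newcommand{\sY}{\mathfrak Y}
\newcommand{\sZ}{\mathfrak Z}
\newcommand{\fv}[1]{\mathsf{#1}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\dia}[1]{\langle #1\rangle}

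\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Algebras of partial functions: the limit of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Partial function, difference--restriction algebra, equational
theory, decidability, first-order operation}

\begin{abstract}
We determine which first-order definable operations can be added to algebras
of partial functions with difference, domain restriction, composition, and
identity without making the equational theory undecidable. They are precisely
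the operations that, on all sufficiently large bases, are terms in these four
operations and override. Every other operation yields a $\Sigma^0_1$-complete
equational theory. We prove the corresponding dichotomy for finite bases as
well. We then settle decidability for every set of the twelve standard
operations on partial functions. In particular, difference, composition, and
range give an undecidable theory in two variables. For the standard signatures
containing composition and antidomain, we show that the equational theory is
complete for $\mathsf{coNP}$, $\mathsf{PSPACE}$, $\mathsf{coNEXPTIME}$, or
$\Sigma^0_1$, and we determine which. This corrects a $\mathsf{coNP}$ upper
bound stated in the literature.
\end{abstract}

\maketitle

\section{Introduction}

One reason for treating a subject algebraically is the hope that its laws can
then be checked by calculation. For propositions this hope is realised, since
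the equations of Boolean algebra are decidable. For binary relations, Tarski
showed that it is not \cite{TG}. \emph{Algebras of partial functions} lie
between the two. They have been investigated for many choices of operations
\cite{Schein70, Schein92, JS, HJM}, and by comparison with algebras of
relations they are tame: the representable algebras usually have a finite
axiomatisation. (The thesis \cite{thesis} surveys the area.)

Most of this work treats one signature at a time. Borlido, Kudryavtseva, and
McLean \cite{BKM}, building on \cite{BM1, BM2}, have proposed a common
framework modelled on J\'onsson and Tarski's Boolean algebras with operators
\cite{JT}. They fix \emph{difference} and \emph{domain restriction} as a base
signature, and prove an adjunction and a duality for expansions by arbitrary
compatibility preserving operators, such as composition, identity, domain, and
range. Once the additional operations are allowed to be arbitrary, one would
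like an equally general answer to the original question. For which operations
on partial functions can we decide whether an equation is valid?

Earlier answers concern particular operations. Hirsch, Jackson, and Mikul\'as
\cite{HJM} state that the equational theory is in $\mathsf{coNP}$ for every
selection from composition, intersection, override, domain, antidomain, range,
fixset, zero, and identity. McLean \cite{multiplace} proves such a bound for
multiplace functions, without range. Goldblatt and Jackson \cite{GJ} show that
iteration, which is not first-order definable, can make the theory highly
undecidable. In a different literature, Lutz \cite{Lutz} proves undecidability
for a description logic with path agreements and inverses of functional
relations. That logic is a close relative of the signature of composition,
intersection, antidomain, and range, and we regard the undecidability of this
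one signature as implicit in his work. Its conflict with the bound in
\cite{HJM} seems not to have been noticed.

The main result of this paper answers the question for \emph{all} first-order
definable operations, over the signature of difference, domain restriction,
composition, and identity (Theorem~\ref{t:main}). The equational theory of an
expansion is decidable if and only if each new operation agrees, on all
sufficiently large bases, with a term in those four operations and override.
Otherwise it is $\Sigma^0_1$-complete. So, up to term equivalence on large
bases, there is a \emph{greatest} decidable expansion. The same holds for
validity on finite bases, with $\Pi^0_1$ in place of $\Sigma^0_1$. No
additivity, monotonicity, or preservation of compatibility is assumed. The
greatest expansion is a familiar one: Bogaerts, ten Cate, McLean, and Van den
Bussche \cite{BCMV} characterised its term operations semantically, as the
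function-preserving operations that only look forward. Our characterisation is
algorithmic, in the spirit of Lindstr\"om's maximality theorems
\cite{Lindstrom}, and does not use theirs.

The difficulty is that we know nothing about the new operation except that it
is not a term, and an equation cannot prescribe the structure to which it is
applied. Our solution is to produce, from a machine, two tuples of arguments
for the operation. If the machine accepts, then no formula of the relevant
quantifier rank can distinguish them, whatever values the variables take. If
it rejects, they can be a given structure and the same structure with many
finite pieces attached. Decidability therefore forces the operation to ignore
such attachments, and a quantifier elimination argument then turns it into a
term.

We also settle decidability for every set of the twelve standard operations
(Theorem~\ref{t:standard}), and determine the exact complexity when composition
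and antidomain are present (Theorem~\ref{t:complexity}). These results replace
the bound in \cite{HJM}. They do not affect the representation theorems of that
paper.

\subsubsection*{Structure of paper}
Section~\ref{s:prelim} defines the operations, their equational theories, and
the quantifier-free formulas that we call tests.

In Section~\ref{s:gadgets}, we show that attaching finite pieces to a structure
removes one block of quantifiers from any formula (Proposition~\ref{p:remove}).

In Section~\ref{s:main}, we encode machines in equations
(Proposition~\ref{p:encode}) and deduce the dichotomy (Theorem~\ref{t:main}).
It follows that decidability is equivalent to the finite model property
(Corollary~\ref{c:fmp}).

Section~\ref{s:standard} contains the two classifications for the standard
operations, and their consequence for the operators listed in \cite{BKM}
(Corollary~\ref{c:operators}).

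\section{Algebras of functions and their equations}\label{s:prelim}

We identify a partial function with its graph. An assertion $f(x)=g(y)$ always
includes the assertion that both sides are defined. We write $[n]$ for
$\{1,\dots,n\}$.

\begin{definition}
Let $X$ be a nonempty set, called the \defn{base}. The twelve \defn{standard
operations} on the partial functions on $X$ are the following.
\begin{itemize}
\item The constants $0$ and $1$ are the empty function and the identity on $X$.
\item The \defn{difference} $f-g$ and \defn{intersection} $f\cdot g$ are the
set-theoretic operations.
\item The \defn{composition} $f\compo g$ sends $x$ to $g(f(x))$.
\item The \defn{domain} $\D(f)$, \defn{antidomain} $\A(f)$, \defn{range}
$\R(f)$, and \defn{fixset} $\F(f)$ are the identity functions on $\dom(f)$, on
$X\setminus\dom(f)$, on $\ran(f)$, and on the set of fixed points of $f$.
\item The \defn{domain restriction} $f\rest g$ is $\D(f)\compo g$, and the
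\defn{range restriction} $f\rrest g$ is $f\compo\R(g)$.
\item The \defn{override} $f\pref g$ is $f\cup(\A(f)\compo g)$.
\end{itemize}
\end{definition}

A \defn{structure} $\sX$ is a base $X$ with partial functions $f_1,\dots,f_n$
on it. For the purposes of first-order logic these are binary relations. We
call a pair in $f_i$ an \defn{edge} labelled $f_i$. Paths are directed and may
repeat points. A point is \defn{isolated} if it lies on no edge. The
substructure \defn{induced} on $Y\subseteq X$ has the functions $f_i\cap Y^2$.

\begin{definition}
An $n$-ary \defn{first-order operation} $\Omega$ is given by a first-order
formula $\omega(x,y)$, with equality and $n$ binary relation symbols, that
defines a partial function $\Omega(f_1,\dots,f_n)$ in every structure. A
\defn{signature} is a finite set of first-order operations.

Throughout, $\K$ is either the class of all bases or the class of finite bases,
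and a \defn{$\K$-structure} is one whose base is in $\K$. For a signature
$\sigma$, we write $\Eq_\K(\sigma)$ for the set of $\sigma$-equations that hold
for all partial functions on all bases in $\K$. In the two cases we also write
$\Eq(\sigma)$ and $\Eqf(\sigma)$.
\end{definition}

Thus $\Eq(\sigma)$ is the equational theory of the $\sigma$-algebras
representable by partial functions. Every equation translates effectively into
a first-order sentence, so $\Eq(\sigma)$ is recursively enumerable, and so is
the complement of $\Eqf(\sigma)$.

We put $\sigma_0\coloneqq\{-,\rest,\compo,1\}$. This signature defines
\begin{gather*}
0=1-1,\qquad f\cdot g=f-(f-g),\qquad \F(f)=f\cdot 1,\\
\D(f)=f\rest 1,\qquad \A(f)=1-\D(f).
\end{gather*}
The phrase `sufficiently large' means `having at least $N$ elements', for some
natural number $N$. In particular, infinite sets are sufficiently large.

\begin{definition}
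A \defn{forward term} is a term in the standard operations other than $\R$ and
$\rrest$. Equivalently, it can be written using $\sigma_0\cup\{\pref\}$. An
operation is \defn{essentially forward over $\K$} if there is a forward term
that agrees with it on all sufficiently large bases in $\K$.
\end{definition}

The next lemma is the usual selection argument; compare \cite{HJM, multiplace}.

\begin{lemma}\label{l:small}
Let $t=t'$ be an equation in the standard operations with $N$ occurrences of
variables. Suppose either that both terms are forward, or that neither uses
$-$, $\A$, or $\pref$. If the equation fails in a structure, then there is a set
$Y$ of at most $N+1$ points such that it fails in every induced substructure
containing $Y$.
\end{lemma}

\begin{proof}
Say $(x,y)$ belongs to $t$ but not to $t'$. Evaluating a forward term at $x$
looks up at most one function value for each occurrence of a variable. In the
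first case, let $Y$ consist of $x$ and the values found when evaluating $t$ and
$t'$. Each lookup has the same outcome in any induced substructure containing
$Y$.

In the second case, both terms are defined by existential positive formulas.
The fact that $(x,y)\in t$ is witnessed by a connected graph containing $x$ and
$y$, with at most $N$ edges. Let $Y$ be its set of points. Passing to a
substructure cannot put $(x,y)$ into $t'$.
\end{proof}

A word $w$ in the function symbols denotes the corresponding composite, the
empty word denoting $1$.

\begin{definition}
A \defn{test} is a Boolean combination of assertions $u(x)=v(y)$, where $u,v$
are words and $x,y$ are point variables, possibly the same. We include the
constants true and false. The \defn{depth} of a test is the greatest length of
a word in it. Two tuples, possibly in different structures, have the same
\defn{$d$-type} if they satisfy the same tests of depth at most $d$.
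\end{definition}

There are finitely many $d$-types of tuples of a given length, and each is
defined by a test. If $\chi(x)$ is a test in one point variable, then the
identity function on the set of points satisfying $\chi$ is given by a
$\sigma_0$-term $[\chi]$. Indeed, we use $\D(u\cdot v)$ for $u(x)=v(x)$,
composition for conjunction, and $\A$ for negation.

Finally, we recall two effectively inseparable pairs of recursively enumerable
sets.
\begin{enumerate}[label=(I.\arabic*), leftmargin=*]
\item\label{i:machines} The two-counter machines that, started with both
counters zero, halt in an accepting state, and those that halt in a rejecting
state. (This follows from Minsky's simulation \cite{Minsky} and the
corresponding fact for Turing machines.)
\item\label{i:semigroups} The semigroup quasiequations that hold in all
semigroups, and those that fail in some finite semigroup \cite{GL}.
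\end{enumerate}
An enumerable set that contains one half of such a pair and avoids the other
is creative, hence $\Sigma^0_1$-complete \cite{Rogers}. So suppose a computable
map sends the first half into $\Eq_\K(\sigma)$ and the second half into its
complement. Then $\Eq_\K(\sigma)$ is $\Sigma^0_1$-complete if $\K$ is the class
of all bases, and $\Pi^0_1$-complete if $\K$ is the class of finite bases.

\section{Gadgets and elimination of quantifiers}\label{s:gadgets}

In this section we study the effect on first-order formulas of attaching finite
pieces to a structure. The elimination of the innermost existential quantifiers
has a precedent in the analysis of feature structures by Backofen and Smolka
\cite{BS}. Here we may attach only one layer of pieces of bounded size, and so
we remove one block of quantifiers at a time. We fix the number $n$ of function
symbols.

\begin{definition}
Let $\sX$ be a structure and $s\geq1$. A \defn{gadget} of size $s$ over $X$ is a
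partial function $\gamma$ from $[n]\times[s]$ to the disjoint union of $[s]$
and $X$. To \defn{attach a copy} of $\gamma$ is to add new points
$z_1,\dots,z_s$, with
\[
f_i(z_j)\coloneqq
\begin{cases}
z_{\gamma(i,j)} & \text{if }\gamma(i,j)\in[s],\\
\gamma(i,j) & \text{if }\gamma(i,j)\in X,
\end{cases}
\]
and $f_i(z_j)$ undefined otherwise. We write $\sX[s,\rho]$ for the result of
attaching $\rho$ copies of every gadget of size $s$ over $X$, and $\sX[s]$ for
$\sX[s,\aleph_0]$.
\end{definition}

No new edge starts in $X$, and every edge that ends in a copy starts in the same
copy. Adding an isolated point is attaching the empty gadget of size one. The
structure $\sX[s,\rho]$ has at least $\rho$ isolated points, and it is finite if
$X$ and $\rho$ are.

\begin{lemma}\label{l:threshold}
Let $\sY$ and $\sY'$ be obtained from $\sX$ by attaching copies of gadgets over
$X$. Suppose that, for each gadget, the numbers of copies in $\sY$ and $\sY'$
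are equal or both at least $k$. Then every tuple from $X$ satisfies the same
formulas of quantifier rank at most $k$ in $\sY$ and in $\sY'$.
\end{lemma}

\begin{proof}
In the $k$-round Ehrenfeucht--Fra\"iss\'e game, Duplicator answers a point of
$X$ by itself. She answers a point in a copy by the corresponding point in a
matched copy of the same gadget. When Spoiler enters a copy for the first time,
she matches it with an unused one, which is possible by the hypothesis. There
are no edges between different copies, so this maintains a partial isomorphism.
\end{proof}

The following lemma lets us move one tuple while leaving another in place.

\begin{lemma}\label{l:copy}
Let $\bar p,\bar u$ be tuples in a structure and let $e\geq0$. Write $P_m$ for
the set of points reachable from $\bar p$ in at most $m$ steps, and $W$ for the
set of points reachable from $\bar u$ in at most $e$ steps. Suppose $|W|\leq N$.
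\begin{enumerate}[(a)]
\item There is an $m$ with $e\leq m\leq e+N$ such that no edge leads from $P_m$
to $W\setminus P_m$.
\item For such an $m$, let $V=P_m\cup W$, and let $\alpha$ be an injection of
$V$ into a structure. Suppose that for all $x\in V$ and $i\in[n]$,
\begin{equation}\label{e:copy}
\begin{aligned}
f_i(x)\text{ is undefined}&\implies f_i(\alpha(x))\text{ is undefined},\\
f_i(x)\in V&\implies f_i(\alpha(x))=\alpha(f_i(x)).
\end{aligned}
\end{equation}
Then $(\bar p,\bar u)$ and $(\alpha(\bar p),\alpha(\bar u))$ have the same
$e$-type.
\end{enumerate}
\end{lemma}

\begin{proof}
The $N+1$ sets $P_{m+1}\setminus P_m$ with $e\leq m\leq e+N$ are disjoint, so
one of them misses $W$. This proves (a). For (b), let $x$ be an entry of
$(\bar p,\bar u)$. Paths of length at most $e$ from $x$ stay in $V$. By
induction on a word $w$ of length at most $e$, the value $w(x)$ is defined if
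and only if $w(\alpha(x))$ is, and then $w(\alpha(x))=\alpha(w(x))$. Since
$\alpha$ is injective, the conclusion follows.
\end{proof}

Let $Q_0$ be the set of tests. Let $Q_{\ell+1}$ be the set of Boolean
combinations of formulas $\exists\bar u\,\psi$, where $\psi\in Q_\ell$ and the
tuple $\bar u$ may be empty. Every first-order formula is equivalent to a member
of some $Q_\ell$.

\begin{proposition}\label{p:remove}
Let $\ell\geq1$ and $\psi(x)\in Q_\ell$. There exist $s\geq 1$ and
$\psi'(x)\in Q_{\ell-1}$ such that, for every structure $\sX$ and every
$a\in X$,
\[
\sX[s]\models\psi(a)\iff\sX\models\psi'(a).
\]
\end{proposition}

\begin{proof}
We describe a tuple $\bar y$ in $\sX[s]$ by a shape and a tuple of parameters.
The \defn{shape} records
\begin{itemize}
\item which entries of $\bar y$ lie in $X$;
\item which of the other entries lie in the same copy, and their positions in
$[s]$;
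\item for each copy met by $\bar y$, with gadget $\gamma$, and each $(i,j)$,
whether $\gamma(i,j)$ is undefined, lies in $X$, or lies in $[s]$, and in the
last case its value.
\end{itemize}
The \defn{parameters} are the entries of $\bar y$ in $X$ and the values
$\gamma(i,j)\in X$ for the copies met, listed in the order in which $\bar y$
meets them. For fixed $s$ there are finitely many shapes of each length, and
they do not depend on $\sX$.

We prove the following by induction on $\ell\geq1$. If
$\psi(\bar y)\in Q_\ell$ and $s$ is sufficiently large, then for every shape
$\tau$ there is a $\psi_\tau\in Q_{\ell-1}$ such that
\begin{equation}\label{e:shape}
\sX[s]\models\psi(\bar y)\iff\sX\models\psi_\tau(\bar z)
\end{equation}
whenever $\bar y$ has shape $\tau$ and parameters $\bar z$. The proposition is
the case of a single entry lying in $X$. Boolean combinations present no
difficulty, so assume $\psi=\exists\bar u\,\chi(\bar y,\bar u)$ with
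$\chi\in Q_{\ell-1}$.

\smallskip
\noindent\underline{The case $\ell=1$}: Let $e$ be the depth of the test $\chi$.
Let $N$ be the length of $\bar u$ times the number of words of length at most
$e$. Take $s\geq N$ and put $d=e+N+1$. It suffices to show that, for a fixed
shape, the left side of \eqref{e:shape} depends only on the $d$-type of $\bar z$.

So let $\bar y$ in $\sX[s]$ and $\bar y'$ in $\sX'[s]$ have the same shape, and
suppose their parameters $\bar z$ and $\bar z'$ have the same $d$-type. Let
$\bar p$ list $\bar z$ and all points of the copies met by $\bar y$, and let
$\bar p'$ be the corresponding list. A path starting in one of these copies is
determined by the shape until it reaches an entry of $\bar z$, after which it
stays in $X$. Hence $\bar p$ and $\bar p'$ have the same $d$-type. In the
notation of Lemma~\ref{l:copy}, the rule $w(p_j)\mapsto w(p'_j)$, for words $w$
of length at most $d$, therefore defines an injection $\beta$ on $P_d$. It sends
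$P_d\cap X$ into $X'$. For $x\in P_{d-1}$, the value $f_i(x)$ is defined if and
only if $f_i(\beta(x))$ is, and then $f_i(\beta(x))=\beta(f_i(x))$.

Suppose $\sX[s]\models\chi(\bar y,\bar u)$, and choose $m$ and $V$ as in
Lemma~\ref{l:copy}. A point of $P_m\setminus X$ lies in a copy met by $\bar y$,
so all edges into it start in $P_0$. Thus every edge from $W\setminus P_m$ to
$P_m$ ends in $X$. Take the set $W\setminus P_m$ with its edges into $V$, and
replace each endpoint in $P_m$ by its image under $\beta$. After adding points
without edges, this describes a gadget of size $s$ over $X'$. Choose a copy of
it in $\sX'[s]$ that $\bar y'$ does not meet. Let $\alpha$ agree with $\beta$ on
$P_m$ and send $W\setminus P_m$ to the corresponding points of this copy.

The map $\alpha$ is injective. It satisfies \eqref{e:copy} on $W\setminus P_m$
by construction. It does so on $P_m$ because $m\leq d-1$ and every edge from
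$P_m$ into $V$ ends in $P_m$. Since $\alpha(\bar y)=\bar y'$, we obtain
$\sX'[s]\models\chi(\bar y',\alpha(\bar u))$. The converse is symmetric.

\smallskip
\noindent\underline{The case $\ell\geq2$}: Take $s$ large enough for $\chi$, and
put
\[
\psi_\tau(\bar z)\coloneqq\bigvee_{\tau'}\exists\bar z'\,
\chi_{\tau'}(\bar z,\bar z').
\]
Here $\tau'$ ranges over the shapes of tuples $(\bar y,\bar u)$ that extend
$\tau$, and $\bar z'$ lists the additional parameters. This formula is in
$Q_{\ell-1}$. Every choice of $\tau'$ and of $\bar z'$ in $X$ is realised by an
extension of the given tuple $\bar y$, since each gadget has infinitely many
copies. Hence \eqref{e:shape} holds.
\end{proof}

\section{Decidability for arbitrary first-order operations}\label{s:main}

In this section we prove the dichotomy. We first arrange that an accepting
computation must end in several distinct places, whereas a rejecting one can
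idle for ever. Sans-serif names denote distinct function variables.

\begin{lemma}\label{l:clock}
Given a two-counter machine $M$ and $k\geq1$, one can compute tests $\start(x)$
and $\step(x)$, in function variables that include $\fv{next}$ and
$\fv{init}_1,\dots,\fv{init}_k$, with the following properties. The test
$\start(x)$ implies that each $\fv{init}_j(x)$ is defined, and $\step(x)$
implies that $\fv{next}(x)$ is defined.
\begin{enumerate}[(a)]
\item\label{i:accept} Suppose $M$ accepts and $x$ satisfies $\start$ in some
structure. For $j\in[k]$, form the sequence that begins at $\fv{init}_j(x)$ and
follows $\fv{next}$, up to and including the first point that fails $\step$.
These $k$ sequences are finite and pairwise disjoint.
\item\label{i:reject} Suppose $M$ rejects. Then on every sufficiently large base
the variables can be interpreted so that every point satisfies both $\start$
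and $\step$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use further variables $\fv{org}$, $\fv{pred}$, $\fv{cnt}_1$, $\fv{cnt}_2$,
and $\fv{st}_q$ for each state $q$. A point is \emph{in state $q$} if
$\fv{st}_q$ is the only state variable defined there. A point \emph{has value
$m$} if $\fv{pred}^m$ is defined there and $\fv{pred}^{m+1}$ is not. A point $x$
\emph{codes} the configuration $(q,m_1,m_2)$ if it is in state $q$ and each
$\fv{cnt}_i(x)$ has value $m_i$.

Let $\start(x)$ say that each $\fv{init}_j(x)$ codes the initial configuration,
and that the $k$ points $\fv{org}(\fv{init}_j(x))$ are defined and distinct. Let
$\step(x)$ say that $y=\fv{next}(x)$ is defined, that
$\fv{org}(y)=\fv{org}(x)$, and that $x$ is in a non-accepting state $q$ for
which the following holds.
\begin{itemize}
\item If $q$ is the rejecting state, then $y=x$.
\item If $q$ increments counter $i$ and passes to $q'$, then $y$ is in state
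$q'$, and
\[
\fv{pred}(\fv{cnt}_i(y))=\fv{cnt}_i(x),\qquad
\fv{cnt}_{3-i}(y)=\fv{cnt}_{3-i}(x).
\]
\item Suppose $q$ passes to $q'$ if counter $i$ is zero, and otherwise
decrements it and passes to $q''$. Then $\fv{cnt}_{3-i}(y)=\fv{cnt}_{3-i}(x)$.
If $\fv{pred}(\fv{cnt}_i(x))$ is undefined, then $y$ is in state $q'$ and
$\fv{cnt}_i(y)=\fv{cnt}_i(x)$. Otherwise $y$ is in state $q''$ and
$\fv{cnt}_i(y)=\fv{pred}(\fv{cnt}_i(x))$.
\end{itemize}
If $x$ codes a non-halting configuration and satisfies $\step$, then
$\fv{next}(x)$ codes the following configuration. A point in the accepting state
fails $\step$. So the sequences in \ref{i:accept} are finite. They are disjoint
because $\fv{org}$ is constant along each.

For \ref{i:reject}, let $(q_t,m_{1,t},m_{2,t})$, for $0\leq t\leq T$, be the
rejecting run. Its counters are at most $T$. On $\{0,\dots,T\}$ put
\[
\fv{next}(t)=\min(t+1,T),\quad \fv{org}(t)=0,\quad
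\fv{cnt}_i(t)=m_{i,t},\quad \fv{st}_{q_t}(t)=t,
\]
and $\fv{pred}(t)=t-1$ for $t>0$. A base with at least $k(T+1)$ points contains
$k$ disjoint copies of this structure. Let every remaining point be fixed by
$\fv{next}$, by $\fv{org}$, and by the variable of the rejecting state. Let
$\fv{init}_j$ send every point to the point $0$ of the $j$th copy. All values not
mentioned are undefined.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{p:encode}
Let $\sigma\supseteq\sigma_0$ be a signature, and let $t(f_1,\dots,f_n)$ be a
$\sigma$-term whose value is always contained in $1$. Let $\varphi(x)$ be a
first-order formula expressing $x\in\dom(t)$. Suppose that no test is equivalent
to $\varphi$ on all sufficiently large $\K$-structures. Then from a two-counter
machine $M$ one can compute an equation $E_M$ that belongs to $\Eq_\K(\sigma)$
if $M$ accepts, and does not if $M$ rejects.
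\end{proposition}

\begin{proof}
Fix $k$ greater than the quantifier rank of $\varphi$. Call a structure
\defn{padded} if it has at least $k$ isolated points. Adding isolated points to
a padded structure does not change the truth of $\varphi(a)$ at any of its
points $a$. This follows from Lemma~\ref{l:threshold}, since there are already
at least $k-1$ isolated points other than $a$. Take $\start$ and $\step$ from
Lemma~\ref{l:clock}, with variables distinct from the $f_i$. We distinguish two
cases, which do not depend on $M$.

\smallskip
\noindent\underline{Case 1}: There are a padded $\K$-structure $\sX$, a point
$a\in X$, and an $s$ such that $\varphi(a)$ has different truth values in $\sX$
and $\sX[s]$.

We add variables $\fv{core}$, $\fv{own}$, and $\fv{mem}_1,\dots,\fv{mem}_s$. Let
$\sZ$ be any structure interpreting all the variables, and put
$C=\dom(\fv{core})$. Call a point $h$ a \defn{handle} if
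\begin{itemize}
\item $\fv{core}(h)$ and $\fv{own}(h)$ are undefined;
\item the points $\fv{mem}_j(h)$ are defined, distinct, and outside $C$;
\item $\fv{own}(\fv{mem}_j(h))=h$ for all $j\in[s]$.
\end{itemize}
Write $B(h)=\{\fv{mem}_1(h),\dots,\fv{mem}_s(h)\}$. The sets $B(h)$, the set
$C$, and the set of handles are pairwise disjoint. A handle $h$ determines a
gadget $\gamma_h$ over $C$: we put $\gamma_h(i,j)=l$ if
$f_i(\fv{mem}_j(h))=\fv{mem}_l(h)$, we put $\gamma_h(i,j)=f_i(\fv{mem}_j(h))$ if
this point lies in $C$, and otherwise $\gamma_h(i,j)$ is undefined. For any word
$w$, the assertion that $h$ and $w(h)$ are handles with the same gadget is a
test in $h$.

Let $H$ be a set of handles. Let $f_i^H$ consist of the edges of $f_i$ from $C$
to $C$, together with those from $B(h)$ to $B(h)\cup C$ for $h\in H$. Put
$\sZ_H=(Z;f_1^H,\dots,f_n^H)$. Then $\sZ_H$ is obtained from the structure
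induced by the $f_i$ on $C$ by attaching one copy of $\gamma_h$ for each
$h\in H$, and adding isolated points. These isolated points include all the
handles. If $H$ is defined by a test, then $f_i^H$ is given by the
$\sigma_0$-term $[\chi_i]\compo f_i$. Here the test $\chi_i(x)$ says that either
$x$ and $f_i(x)$ lie in $C$, or else $h=\fv{own}(x)$ lies in $H$, with
$x\in B(h)$ and $f_i(x)\in B(h)\cup C$.

Call a handle $h$ \defn{stuck} unless it satisfies $\step$ and $\fv{next}(h)$ is
a handle with the same gadget. Call $h$ a \defn{seed} if it satisfies $\start$
and every $\fv{init}_j(h)$ is a handle with the same gadget. Let $H_0$ be the set
of stuck handles, and let $H_1$ consist of the stuck handles and the seeds. Both
sets are defined by tests. Let $E_M$ be the equation
\[
\fv{core}\rest t(f_1^{H_0},\dots,f_n^{H_0})
=\fv{core}\rest t(f_1^{H_1},\dots,f_n^{H_1}).
\]
It says that $\varphi$ holds at the same points of $C$ in $\sZ_{H_0}$ as in
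$\sZ_{H_1}$.

Suppose $M$ accepts. If $C$ is empty or there is no seed, then $E_M$ holds in
$\sZ$. Otherwise, let $h$ be any seed and consider the $k$ sequences of
Lemma~\ref{l:clock}\ref{i:accept}. Each begins at a handle with gadget
$\gamma_h$, and continues through such handles until one of them is stuck. This
must happen, because the last point of the sequence fails $\step$. So at least
$k$ stuck handles have gadget $\gamma_h$. It follows that the numbers of copies
of each gadget contributed by $H_0$ and by $H_1$ are equal or both at least $k$.
Both structures also have at least $k$ additional isolated points, namely
handles. By Lemma~\ref{l:threshold}, the equation holds in $\sZ$.

Suppose $M$ rejects. Choose a finite $\rho\geq k$ such that
Lemma~\ref{l:clock}\ref{i:reject} applies to a base of size $\rho$. Form $\sZ$
from $\sX[s,\rho]$ by adding one new point for each attached copy. Let
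$\fv{core}$ be the identity on $X$. Let the $\fv{mem}_j$ send each new point to
the points of its copy, and let $\fv{own}$ send these back. The handles are then
exactly the new points. For each gadget, interpret the variables of
Lemma~\ref{l:clock} on its $\rho$ handles as in part \ref{i:reject} of that
lemma. Now $\sZ$ is a $\K$-structure in which every handle is a seed and none is
stuck. So $\sZ_{H_0}$ and $\sZ_{H_1}$ are the padded structures $\sX$ and
$\sX[s,\rho]$ with isolated points added. By Lemma~\ref{l:threshold}, the truth
values of $\varphi(a)$ in them are those in $\sX$ and in $\sX[s]$. These differ,
so $E_M$ fails.

\smallskip
\noindent\underline{Case 2}: There are no such $\sX$, $a$, and $s$.

Choose $\ell$ least such that $\varphi$ is equivalent on padded $\K$-structures
to some $\psi\in Q_\ell$. We claim that $\ell=0$. If not, take $s$ and $\psi'$
from Proposition~\ref{p:remove}. Let $\rho\geq k$ be finite and at least the
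quantifier rank of $\psi$, written out as a first-order formula. If $\sX$ is a
padded $\K$-structure, then so is $\sX[s,\rho]$. For $a\in X$ we therefore have
\begin{align*}
\sX\models\varphi(a)
&\iff\sX[s]\models\varphi(a)&&\text{by the hypothesis of this case}\\
&\iff\sX[s,\rho]\models\varphi(a)&&\text{by Lemma~\ref{l:threshold}}\\
&\iff\sX[s,\rho]\models\psi(a)&&\text{by the choice of $\psi$}\\
&\iff\sX[s]\models\psi(a)&&\text{by Lemma~\ref{l:threshold}}\\
&\iff\sX\models\psi'(a)&&\text{by Proposition~\ref{p:remove}.}
\end{align*}
This contradicts the minimality of $\ell$. So $\psi$ is a test.

Put $f_i'=[\step]\compo f_i\compo[\step]$, and let $E_M$ be the equation
\[
[\start]\compo t(f_1',\dots,f_n')=[\start]\compo[\psi](f_1',\dots,f_n').
\]
Suppose $M$ accepts, and consider a $\K$-structure. If no point satisfies
$\start$, both sides are empty. Otherwise at least $k$ points fail $\step$, and
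these are isolated in the structure formed by the $f_i'$. That structure is
padded, so $\varphi$ and $\psi$ agree in it and $E_M$ holds.

Suppose $M$ rejects. By the hypothesis of the proposition, $\varphi$ and $\psi$
disagree in arbitrarily large $\K$-structures. Take one that is large enough for
Lemma~\ref{l:clock}\ref{i:reject}, and interpret the variables of that lemma on
the same base. Then $[\start]=[\step]=1$, so $E_M$ fails.
\end{proof}

It remains to pass from formulas in one free variable to operations.

\begin{lemma}\label{l:term}
Let $\Omega$ be an $n$-ary first-order operation and $g$ a new function
variable. If the assertion $\Omega(f_1,\dots,f_n)(x)=g(x)$ is equivalent to a
test $\chi(x)$ on all sufficiently large $\K$-structures, then $\Omega$ is
essentially forward over $\K$.
\end{lemma}

\begin{proof}
Let $e$ be the depth of $\chi$, and let $N$ be the number of words of length at
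most $e$ in $\bar f=(f_1,\dots,f_n)$. Take points $a,b$ in a structure $\sX$ for
$\bar f$, and interpret $g$ as $\{(a,b)\}$. Deleting the $g$-edges from a path
that starts at $a$ leaves paths that start at $a$ or $b$, all but the last of
which end at $a$. So the truth of $\chi(a)$ depends only on the $e$-type of
$(a,b)$ in $\sX$. Consequently, in sufficiently large $\K$-structures, this
$e$-type determines whether $\Omega(\bar f)(a)=b$.

Suppose $\Omega(\bar f)(a)=b$ in such a structure $\sX$. Apply
Lemma~\ref{l:copy} with $\bar p=a$ and $\bar u=b$. We claim that $b\in P_m$. If
not, attach to $\sX$ a copy of the gadget formed by $W\setminus P_m$ and its
edges into $V$, and let $b'$ be the copy of $b$. The result is a larger
$\K$-structure in which the $e$-type of $(a,b)$ is unchanged. The map that fixes
$P_m$ and sends $W\setminus P_m$ to its copy satisfies \eqref{e:copy}, so
$(a,b')$ has the same $e$-type. Then $\Omega(\bar f)$ sends $a$ to both $b$ and
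$b'$, which is impossible.

Thus $b=w(a)$ for some word $w$ of length at most $e+N$. For each such word, the
forward term $[\chi](\bar f,w)\compo w$, in which $w$ has been substituted for
$g$, denotes $\Omega(\bar f)\cdot w$. These finitely many functions have union
$\Omega(\bar f)$, so their override, in any order, is $\Omega(\bar f)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\sigma$ be a finite set of first-order operations containing
$\{-,\rest,\compo,1\}$, and let $\K$ be the class of all bases or the class of
finite bases. Then $\Eq_\K(\sigma)$ is decidable if and only if every operation
in $\sigma$ agrees, on all sufficiently large bases in $\K$, with a
$\{-,\rest,\compo,1,\pref\}$-term.

If this condition holds, then $\Eq_\K(\sigma)$ is in $\mathsf{coNEXPTIME}$. If
it fails, then $\Eq_\K(\sigma)$ is $\Sigma^0_1$-complete in the case of all
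bases and $\Pi^0_1$-complete in the case of finite bases.
\end{theorem}

\begin{proof}
Suppose $\Omega\in\sigma$ is not essentially forward over $\K$. By
Lemma~\ref{l:term}, the term $t=\D(\Omega(\bar f)\cdot g)$ satisfies the
hypothesis of Proposition~\ref{p:encode}. The completeness assertions now follow
from \ref{i:machines}.

Conversely, suppose every operation in $\sigma$ agrees with a forward term on
the bases in $\K$ with at least $N_0$ elements. On these bases, a
$\sigma$-equation $E$ is equivalent to an equation between forward terms with
$N=2^{O(|E|)}$ occurrences of variables. If $E$ fails on such a base, then by
Lemma~\ref{l:small} it fails on a base whose size is between $N_0$ and
$\max(N_0,N+1)$. Hence $E\notin\Eq_\K(\sigma)$ if and only if $E$ fails on some
base of size at most $\max(N_0,N+1)$. We can guess a structure of this size and
evaluate $E$ in it in exponential time.
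\end{proof}

\begin{corollary}\label{c:fmp}
For a signature $\sigma\supseteq\sigma_0$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Eq(\sigma)$ is decidable.
\item Every $\sigma$-equation valid on all finite bases is valid on all bases.
\item Every operation in $\sigma$ is essentially forward over the class of all
bases.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} gives (a)$\implies$(c), and its proof gives
(c)$\implies$(b). If (b) holds, then $\Eq(\sigma)$ and its complement are both
recursively enumerable, which gives (a).
\end{proof}

\begin{example}
Attaching gadgets to $\sX$ does not change the value of a forward term at a
point of $X$. It can change the values of range, of range restriction, of
\emph{antirange} $\A(\R(f))$, and of \emph{opposite} (the converse of $f$
restricted to points with a unique preimage), even in large finite structures.
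So adding any one of these to $\sigma_0$ makes both theories undecidable.

The two versions of Theorem~\ref{t:main} can also give different answers. Let
$\theta$ be a sentence that holds in some structure but in no finite one. Let
$\Omega(\bar f)$ be $1$ if $\theta$ holds and $0$ otherwise, and put
$\sigma=\sigma_0\cup\{\Omega\}$. Then $\Eqf(\sigma)$ is decidable. The equation
$\Omega(\bar f)=0$ violates Corollary~\ref{c:fmp}(b), so $\Eq(\sigma)$ is
undecidable, whichever $\theta$ we chose.
\end{example}

First-order definability is used in both Lemma~\ref{l:threshold} and
Proposition~\ref{p:remove}. This leaves the following question.

\begin{problem}
Let $\Omega$ be a permutation-invariant operation on the partial functions on a
countably infinite set. If the $(\sigma_0\cup\{\Omega\})$-equations valid on
that set are decidable, must $\Omega$ be given by a forward term?
\end{problem}

\section{The standard operations}\label{s:standard}

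In this section we restrict attention to the standard operations, and no longer
require the signature to contain $\sigma_0$. We will see that undecidability
needs four ingredients: composition, a way to compare values, a way to look
backwards, and a way to negate.

\begin{definition}
A set of standard operations is \defn{wild} if it meets each of the four sets
\[
\{\compo\},\qquad\{\cdot,-\},\qquad\{\R,\rrest\},\qquad\{-,\A,\pref\}.
\]
\end{definition}

The next proof imposes conditions on all preimages of a single point. This is
the `spy point' technique \cite{BlS}, which Lutz \cite{Lutz} also uses. The
encoding of a word problem by equalities between paths goes back at least to
\cite{BBNNS}.

\begin{proposition}\label{p:wild}
If $\sigma$ is wild, then $\Eq(\sigma)$ is $\Sigma^0_1$-complete and
$\Eqf(\sigma)$ is $\Pi^0_1$-complete. This remains true for equations in two
variables.
\end{proposition}

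\begin{proof}
The operations $\cdot$ and $\rrest$ are term definable in $\sigma$. Consider a
semigroup quasiequation
\begin{equation}\label{e:quasi}
u_1=v_1\wedge\dots\wedge u_m=v_m\implies u=v
\end{equation}
in variables $a_1,\dots,a_n$. With a new variable $s$, put
\begin{align*}
r&\coloneqq s\cdot(a_1\compo s)\cdots(a_n\compo s)\cdot
((u_1\cdot v_1)\compo s)\cdots((u_m\cdot v_m)\compo s),\\
r'&\coloneqq s\cdot((u\cdot v)\compo s).
\end{align*}
For $y\in\{r,r'\}$, let $\overline y$ be $s-y$, or $\A(y)\compo s$, or
$((y\compo c)\pref s)\cdot s$ with $c$ another new variable, according to which
operation is available. The first two terms are equal. To understand the third,
consider the fibre $s^{-1}(p)$ of a point $p$. If $c(p)$ is defined and differs
from $p$, then the term agrees with $s-y$ on this fibre. Otherwise it agrees
with $s$ there, for both choices of $y$. In all cases $\overline y\subseteq s$.
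The equation
\begin{equation}\label{e:spy}
\overline{r'}\rrest\overline r=\overline{r'}
\end{equation}
says that $\ran(\overline{r'})\subseteq\ran(\overline r)$.

Suppose \eqref{e:quasi} holds in all semigroups. Let $p\notin\ran(\overline r)$,
and put $S=s^{-1}(p)$. We show that $p\notin\ran(\overline{r'})$, and may assume
that $S$ is nonempty. Then $\overline r$ does not agree with $s$ on $S$, so
$\overline y$ agrees with $s-y$ on $S$ for both choices of $y$. Hence $r(x)=p$
for every $x\in S$. So each $a_i$ restricts to a total function from $S$ to $S$,
and these functions satisfy the premises of \eqref{e:quasi}. They therefore
satisfy $u=v$, which gives $r'(x)=p$ for every $x\in S$, as required. Thus
\eqref{e:spy} is valid.

Now substitute $g^i\compo f$ for $a_i$, and $f$ for both $s$ and $c$. This
preserves validity and leaves two variables. Suppose \eqref{e:quasi} fails in a
finite semigroup $T$ under $a_i\mapsto t_i$. Let $T^1$ be $T$ with an identity
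element $\varepsilon$ adjoined. On the base $T^1\times\{0,\dots,n\}$, let
$p=(\varepsilon,1)$ and define
\[
g(z,i)=(z,i+1)\ \ (i<n),\qquad f(z,0)=p,\qquad f(z,i)=(zt_i,0)\ \ (i\geq1).
\]
Then $f(p)\neq p$ and $f^{-1}(p)=T^1\times\{0\}$. On this fibre, $g^i\compo f$
is right multiplication by $t_i$. So $r$ is defined on the whole fibre, whereas
$r'$ is undefined at $(\varepsilon,0)$. Hence $p$ is in the range of
$\overline{r'}$ but not in that of $\overline r$, and the equation fails on a
finite base. The result follows from \ref{i:semigroups}.
\end{proof}

\begin{example}
A short equation shows that Lemma~\ref{l:small} cannot be extended to all the
standard operations. Put
\[
r=s\cdot(a\compo s)\cdot(b\compo s)\cdot(\F(a\compo b)\compo s),\qquad
r'=\F(b\compo a)\compo s.
\]
As in the preceding proof, $(s-r')\rrest(s-r)=s-r'$ holds on every finite base,
because a one-sided inverse of a total function on a finite set is two-sided. It
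fails on $\mathbb N$ when $s$ is constant, $a(x)=x+1$, and $b(x)=\max(x-1,0)$.
\end{example}

The main decidable case is the one without intersection or difference. Fixset
can still compare a value with the starting point, so tree models do not
suffice. We use trees of clusters of short cycles instead.

\begin{proposition}\label{p:unravel}
If an equation of length $N$ in the standard operations other than $\cdot$ and
$-$ fails in some structure, then it fails in one of size $2^{N^{O(1)}}$.
\end{proposition}

\begin{proof}
With a linear increase in length we may use only $\compo$, $\A$, $\R$, $\F$, and
$\pref$, since $0=\A(f)\compo f$, $1=\A(0)$, and $\D(f)=\A(\A(f))$. If a subterm
$t$ is defined at $x$, then $t(x)=w(x)$ for a word $w$ of length at most $N$,
which we call its \defn{trace} at $x$. The trace of a variable is that variable.
Terms beginning with $\A$, $\R$, or $\F$ have empty trace. Composition
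concatenates traces, and an override has the trace of the argument that supplies
its value.

Let the equation fail at $x_0$ in $\sX$. Call an edge \defn{tight} if it lies on
a closed path of length at most $N$. For each point $z$ and each subterm $\R(t)$
defined at $z$, choose $z'$ with $t(z')=z$, and \defn{mark} the edges along the
trace of $t$ from $z'$. A tight edge entering $x$ starts at a point reachable
from $x$ in fewer than $N$ steps. A marked edge entering $x$ is determined by
such a point $z$, a subterm, and a position in the trace. So at most
$L=2^{O(N\log N)}$ tight or marked edges enter any point.

A \defn{cluster} is a connected component of the graph on $X$ formed by the
tight edges. We build a structure $\sY$ in stages, starting from a copy of the
cluster of $x_0$. Suppose $y$ is a copy of $x$, and $e$ is a non-tight edge that
either leaves $x$ or is marked and enters $x$. (It is not a loop, since loops
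are tight.) Unless $y$ already lies on a copy of $e$, add a new copy of the
cluster of the other endpoint of $e$, and join it to $y$ by a copy of $e$. In
the limit we obtain an edge-preserving projection $\pi\colon Y\to X$ such that,
for every $y\in Y$:
\begin{enumerate}[(i)]
\item every edge leaving $\pi(y)$ has a unique lift leaving $y$;
\item every tight or marked edge entering $\pi(y)$ has a lift entering $y$;
\item closed paths of length at most $N$ at $\pi(y)$ lift to closed paths at
$y$;
\item at most $N+L+1$ edges meet $y$.
\end{enumerate}

We claim that each subterm is defined at $y$ if and only if it is defined at
$\pi(y)$, and that the traces are then equal. This is proved by induction. The
cases of variables, $\compo$, $\A$, and $\pref$ follow from (i). For $\F$, closed
paths project to closed paths, and they lift by (iii). For $\R(t)$, a witness at
$y$ projects to a witness at $\pi(y)$. Conversely, by (ii), the marked trace
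ending at $\pi(y)$ lifts backwards to a path ending at $y$. By the induction
hypothesis, $t$ sends the start of this path to $y$.

Hence the equation fails in $\sY$ at the initial copy $y_0$ of $x_0$. By another
induction, the value at $y$ of a subterm of height $h$ is the same in every
induced substructure containing the points within undirected distance $hN$ of
$y$. (Variables have height one.) So the equation still fails on the ball of
radius $N^2$ about $y_0$. By (iv), this ball has at most $(N+L+2)^{N^2}$ points.
\end{proof}

\begin{theorem}\label{t:standard}
Let $\sigma$ be a set of standard operations. If $\sigma$ is wild, then
$\Eq(\sigma)$ and $\Eqf(\sigma)$ are both undecidable. Otherwise they are both
decidable.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{p:wild}. If $\sigma$ misses
$\{\R,\rrest\}$ or $\{-,\A,\pref\}$, use Lemma~\ref{l:small}. If it misses
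$\{\cdot,-\}$, use Proposition~\ref{p:unravel}. Finally, every standard operation
other than composition is defined by a formula with two point variables. For
example, $f\rrest g$ is defined by $f(x,y)\wedge\exists x\,g(x,y)$. Being a
partial function is expressed by $\forall x\,\exists^{\leq1}y\,f(x,y)$. So if
composition is absent, then failure of an equation is expressible in
two-variable logic with counting. Both satisfiability and finite satisfiability
are decidable for that logic \cite{GOR}.
\end{proof}

In particular, neither composition nor difference can be omitted from the
hypothesis of Theorem~\ref{t:main}. We also obtain a complete answer for the
compatibility preserving operators listed in \cite[Section~5]{BKM}.

\begin{corollary}\label{c:operators}
Let $\sigma\subseteq\{\compo,\D,\R,\F,1,\rrest\}$. The equational theory of the
representable $(\{-,\rest\}\cup\sigma)$-algebras is undecidable if and only if
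$\sigma$ contains composition and at least one of $\R$ and $\rrest$.
\end{corollary}

\begin{remark}
The representable $\{\compo,\cdot,\A,\R\}$-algebras form a finitely based
variety \cite{HJM}. By Proposition~\ref{p:wild}, its free algebra on two
generators has an unsolvable word problem, and so the variety is not generated
by its finite members. Two generators are needed. Indeed, the monadic
second-order theory of one total function on a countable set is decidable
\cite{Rabin}, so by the L\"owenheim--Skolem theorem the one-variable part of
$\Eq(\sigma)$ is decidable for every signature $\sigma$.
\end{remark}

We end with the exact complexity in the presence of composition and antidomain.

\begin{theorem}\label{t:complexity}
Let $\sigma$ be a set of standard operations containing $\compo$ and $\A$. If
$\sigma$ contains neither $\R$ nor $\rrest$, then $\Eq(\sigma)$ is
$\mathsf{coNP}$-complete. If it contains one of them, then $\Eq(\sigma)$ is
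\begin{enumerate}[(a)]
\item $\mathsf{PSPACE}$-complete if $\sigma$ contains none of $\F$, $\cdot$, $-$;
\item $\mathsf{coNEXPTIME}$-complete if $\sigma$ contains $\F$ but neither
$\cdot$ nor $-$;
\item $\Sigma^0_1$-complete if $\sigma$ contains $\cdot$ or $-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositional formulas translate into terms, using $\D(p)$ for a letter $p$,
composition for conjunction, and $\A$ for negation. With Lemma~\ref{l:small}
this gives the first assertion, as in \cite{HJM}. In the remaining cases $\R$ is
available, since $\R(f)=1\rrest f$. Part (c) is Proposition~\ref{p:wild}, and the
upper bound in (b) follows from Proposition~\ref{p:unravel}.

\smallskip
\noindent\underline{Lower bound in (a)}: Extend the translation to modal
formulas by sending $\Diamond\varphi$ to $\R(\varphi\compo f)$. This interprets
accessibility as the converse of $f$. Every satisfiable modal formula has a tree
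model, in which we can take $f$ to be the parent function. So $\varphi$ is
satisfiable if and only if the equation $\varphi=0$ is not valid. Modal
satisfiability is $\mathsf{PSPACE}$-hard \cite{Ladner}.

\smallskip
\noindent\underline{Upper bound in (a)}: We may use only $\compo$, $\A$, $\R$,
and $\pref$. Consider modal formulas built from $\top$, with a forward diamond
$\dia f$ and a backward diamond $\dia f^-$ for each variable $f$. Extend the
diamonds to terms by
\begin{align*}
\dia{s\compo t}\varphi&=\dia s\dia t\varphi,\\
\dia{s\compo t}^-\varphi&=\dia t^-\dia s^-\varphi,\\
\dia{s\pref t}\varphi&=\dia s\varphi\vee(\neg\dia s\top\wedge\dia t\varphi),\\
\dia{s\pref t}^-\varphi&=\dia s^-\varphi\vee
\dia t^-(\varphi\wedge\neg\dia s\top),\\
\dia{\A(t)}\varphi=\dia{\A(t)}^-\varphi&=\varphi\wedge\neg\dia t\top,\\
\dia{\R(t)}\varphi=\dia{\R(t)}^-\varphi&=\varphi\wedge\dia t^-\top.
\end{align*}
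Let $z$ be a new variable. Since $\dom(z)$ can be any set, an equation $s=t$ of
length $N$ fails somewhere if and only if
$\theta=\neg(\dia{s\compo z}\top\leftrightarrow\dia{t\compo z}\top)$ is
satisfiable. The set $\Gamma$ of distinct subformulas of $\theta$ has size
$O(N^2)$, because for each subterm $t'$ the formulas $\dia{t'}\top$ and
$\dia{t'}^-\top$ contribute $O(N)$ new ones. We store shared subformulas only
once.

A \emph{$d$-label} is a truth assignment, respecting the Boolean connectives, to
the members of $\Gamma$ of modal depth at most $d$. A \emph{certificate} is a
finite rooted tree whose edges are directed and labelled so as to form a
structure. Its root has a $d_0$-label making $\theta$ true, where $d_0$ is the
modal depth of $\theta$, and the children of a node with a $d$-label have
$(d-1)$-labels. Each formula $\dia f\varphi$ or $\dia f^-\varphi$ in the scope of
a label must be true there exactly when $\varphi$ is true in the label of an
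$f$-successor or an $f$-predecessor, respectively. By induction on formulas, a
certificate is a model of $\theta$.

Conversely, a model of $\theta$ unravels into a certificate. Give each node with
$d>0$ a child for each outgoing edge not already represented by the edge to its
parent, and a child witnessing each true backward diamond. The height and
branching are polynomial in $N$. Each condition involves only a node, its
parent, and its children, so a certificate can be guessed and checked depth
first in polynomial space. Savitch's theorem gives the bound.

\smallskip
\noindent\underline{Lower bound in (b)}: The following problem is
$\mathsf{NEXPTIME}$-hard \cite[Section~6.1]{BGG}. Given a finite set of tiles
with horizontal and vertical compatibility relations, and tiles
$T_0,\dots,T_{n-1}$, is there a tiling of the $2^n\times2^n$ torus with $T_i$ at
$(i,0)$ for each $i<n$?

Put $\Box\varphi=\A(\R(\A(\varphi)\compo f))$, which is defined at $x$ when
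$\varphi$ is defined at every $f$-predecessor of $x$. For words $u,w,w'$ put
\[
J(u,w,w')\coloneqq\F(u\compo\F(w'\compo w)\compo w').
\]
If this is defined at $x$, then $u(x)=w(x)$. The converse holds provided that
$w'(w(x))=x$. We use variables $f,h,h',v,v'$, variables $g_{ab}$ for
$a,b\in\{0,1\}$, and one variable for each tile. Let $\beta$ be the composite,
over all $a,b$, of the terms
\begin{gather*}
\F(g_{ab}\compo f),\\
J(g_{0b}\compo h,\ g_{1b},\ f),\qquad
J(g_{1b}\compo h,\ h\compo g_{0b},\ f\compo h'),\\
J(g_{a0}\compo v,\ g_{a1},\ f),\qquad
J(g_{a1}\compo v,\ v\compo g_{a0},\ f\compo v').
\end{gather*}
Let $\tau$ be a $\{\compo,\A\}$-term, contained in $1$, that is defined at $x$
when exactly one tile variable is defined at $x$, and tile variables
horizontally and vertically compatible with it are defined at $h(x)$ and $v(x)$,
respectively. Let $t$ be the composite of
\[
\F(h),\quad\F(v),\quad\Box^k\beta\ \ (0\leq k<n),\quad\Box^n\tau,\quad
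\D(g_{00}^n\compo h^i\compo T_i)\ \ (0\leq i<n).
\]
This term has polynomial length.

Suppose $t$ is defined at $x$. Put $x^0_{0,0}=x$ and
$x^{k+1}_{2i+a,\,2j+b}=g_{ab}(x^k_{i,j})$. By induction on $k\leq n$, these
points are defined and satisfy
\[
f^k(x^k_{i,j})=x,\qquad h(x^k_{i,j})=x^k_{i+1,j},\qquad
v(x^k_{i,j})=x^k_{i,j+1},
\]
with indices modulo $2^k$. Indeed, for $k<n$ the first equality ensures that
$\beta$ is defined at $x^k_{i,j}$, and this gives all three equalities at level
$k+1$. So $\tau$ is defined at every $x^n_{i,j}$, and the tiles at these points
form the required tiling.

Conversely, given a tiling, take as base the disjoint union of the tori of side
$2^k$, for $0\leq k\leq n$. Let $h$ and $v$ be the unit translations, with
inverses $h'$ and $v'$. Let $g_{ab}$ send $(i,j)$ to the point $(2i+a,2j+b)$ of
the next torus, and let $f$ send that point back. Place the tiles on the largest
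torus. Then $t$ is defined at the point of the smallest torus. So $t=0$ is valid
if and only if there is no tiling.
\end{proof}

\end{document}
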